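\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Y}{\mathbf{Y}}

\numberwithin{equation}{section}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{corollary}[equation]{Corollary}
\newtheorem{conjecture}[equation]{Conjecture}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[equation]{Remark}

\begin{document}

\title{Smith normal form for reflections of Young's lattice}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We introduce a partial reflection of Young's lattice and prove the Smith normal form conjecture of Miller and Reiner for the resulting uncountable class of $1$-differential posets. The conjecture for arbitrary $1$-differential posets is not settled.
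\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

Let $r$ be a positive integer and let $P$ be a graded poset with a least element and finite ranks $P_0,P_1,\ldots$ of sizes $p_0,p_1,\ldots$. Write $d(y)$ for the number of elements covered by $y$. One calls $P$ \emph{$r$-differential} \cite{Stanley} if the following hold.
\begin{enumerate}
\item[(D1)] Any two distinct elements have as many common upper covers as common lower covers.
\item[(D2)] Every element $y$ has $d(y)+r$ upper covers.
\end{enumerate}
The \emph{up map} $U_n:\ZZ P_n\to\ZZ P_{n+1}$ takes an element to the sum of its upper covers, and the \emph{down map} $D_{n+1}$ is its transpose. With $DU_n=D_{n+1}U_n$ and $UD_n=U_{n-1}D_n$, the two axioms say that
\begin{equation}\label{weyl}
DU_n-UD_n=rI .
\end{equation}
The classical examples are the powers $\Y^r$ of Young's lattice and the Fibonacci lattices $Z(r)$.

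A square matrix over $\ZZ[x]$ has a \emph{Smith normal form} if multiplication on both sides by invertible matrices over $\ZZ[x]$ makes it diagonal, with each diagonal entry dividing the next.

\begin{conjecture}[Miller--Reiner \cite{MR}]\label{conj}
In any differential poset, $DU_n+xI$ has a Smith normal form over $\ZZ[x]$ for every $n$.
\end{conjecture}

Miller and Reiner proved this for $Z(r)$, and Cai and Stanley \cite{CS} proved it for $\Y$. Shah \cite{Shah} gave a general criterion, which applies to $\Y^r$ and to certain other products. Nazir and Shah \cite{NS} have since announced counterexamples, without stating for which $r$. The problem is therefore to decide which posets satisfy the conjecture.

Products are of no help when $r=1$, and there are many posets in this case. Wagner's reflection \cite[\S 6]{Stanley} extends any truncated differential poset by one rank. It can be modified by his crown operation, and Lewis \cite{Lewis} combined the two to obtain uncountably many $1$-differential posets. Miller and Reiner showed that reflections preserve the surjectivity of the down maps \cite[\S 4.1]{MR}. Their argument uses the fact that after a reflection, every element has an upper cover that covers nothing else. Crowns destroy this property.

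In this paper we construct a class of $1$-differential posets, the \emph{reflected Young posets}, in which the partitions containing a chosen box continue to grow as in $\Y$ while everything else is reflected. The class contains $\Y$, $Z(1)$, and every poset obtained from a truncation of $\Y$ by reflections and crowns. We prove Conjecture \ref{conj} for all of them in Theorem \ref{main}. By results of \cite{Shah} and \cite{NS}, it is enough to show that the up maps are injective modulo every prime. A vector in the kernel is shown to vanish first on the reflected part, then on the boundary between the two parts, and finally on the Young part. We also show that every member of the class other than $\Y$ grows exponentially.

This is a partial result: we have neither proved nor disproved the conjecture for all $1$-differential posets.

\section{Recollections}

We put $p_n=0$ for $n<0$ and $\Delta p_n=p_n-p_{n-1}$. We need two theorems.

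\begin{theorem}[{\cite[\S 3 and Theorem 5.3]{Shah}}]\label{shah}
Let $P$ be an $r$-differential poset all of whose down maps are surjective over $\ZZ$. Put $\epsilon=2$ if $r=1$ and $\epsilon=1$ otherwise. Suppose that for some $m\ge0$ one has $\Delta p_n>\Delta p_{n-\epsilon}$ for all $n>m$, and that $DU_n+xI$ has a Smith normal form for all $n\le m$. Then Conjecture \ref{conj} holds for $P$.
\end{theorem}

\begin{theorem}[{\cite[Theorem 2.12 and \S 3]{NS}}]\label{ns}
For every $r$-differential poset,
\[
\sum_{n\ge0}p_nz^n=\frac{e^{rz/(1-z)}}{(1-z^2)^{1/2}}\,K(z),
\]
where $K(z)$ has non-negative real coefficients and constant term $1$.
\end{theorem}

The following is a direct combination of the two.

\begin{proposition}\label{reduction}
Let $P$ be an $r$-differential poset whose up maps are injective modulo every prime. Then Conjecture \ref{conj} holds for $P$.
\end{proposition}

\begin{proof}
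The down maps are surjective modulo every prime, hence over $\ZZ$.

Suppose that $r=1$. Theorem \ref{ns} gives
\[
\sum_{n\ge0}(\Delta p_n-\Delta p_{n-2})z^n=(1-z)(1-z^2)^{1/2}e^{z/(1-z)}K(z)=\exp\Big(\sum_{k\ge1}a_kz^k\Big)K(z),
\]
where $a_k=1-1/k$ for odd $k$ and $a_k=1-2/k$ for even $k$. Since $a_1=a_2=0$ and $a_k>0$ for $k\ge3$, we get
\begin{equation}\label{gaps}
\Delta p_n>\Delta p_{n-2}\qquad(n\ge3).
\end{equation}
The matrices $DU_0$ and $DU_1$ have size one, and $DU_2=\left(\begin{smallmatrix}2&1\\1&2\end{smallmatrix}\right)$. The matrix $DU_2+xI$ has Smith normal form $\mathrm{diag}\big(1,(x+1)(x+3)\big)$. So Theorem \ref{shah} applies with $m=2$.

Suppose that $r\ge2$. Multiplying the identity of Theorem \ref{ns} by $(1-z)^2$ shows in the same way that $\Delta p_n>\Delta p_{n-1}$ for $n\ge2$, as was observed in \cite{NS}. We have $DU_1=rI+J$, where $J$ is the $r\times r$ matrix of ones. In the basis $e_1,\,Je_1,\,e_3-e_1,\ldots,e_r-e_1$ of $\ZZ^r$, the matrix $J$ is the direct sum of the companion matrix of $x(x-r)$ and a zero matrix. Hence $DU_1+xI$ has a Smith normal form, with entries $1$, then $r-2$ copies of $x+r$, then $(x+r)(x+2r)$. So Theorem \ref{shah} applies with $m=1$.
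\end{proof}

A \emph{partial $1$-differential poset of rank $n$} is a graded poset with a least element and finite ranks $P_0,\ldots,P_n$, in which (D1) and (D2) hold with $r=1$ for elements of rank less than $n$. To add a rank, it suffices to give an indexed family of non-empty subsets of $P_n$, which we call \emph{blocks}. Each block becomes an element of $P_{n+1}$ that covers exactly its own members. The result is a partial $1$-differential poset of rank $n+1$ if and only if
\begin{enumerate}
\item[(B1)] any two distinct elements of $P_n$ lie together in as many blocks as they have common lower covers, and
\item[(B2)] every $y\in P_n$ lies in $d(y)+1$ blocks.
\end{enumerate}
If $v=\sum_y v(y)\,y$, the coefficient of a block $B$ in $U_nv$ is $\sum_{y\in B}v(y)$. Thus $U_nv=0$ exactly when $v$ sums to zero on every block.

\section{Reflecting along a box}

We identify a partition with its diagram. The box $(i,j)$ lies in row $i$ and column $j$, and boxes are ordered componentwise. For a partition $y$, we write $y_i$ for the length of its $i$-th row.

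\begin{definition}
A sequence of boxes $c_0\le c_1\le c_2\le\cdots$ is \emph{admissible} if $c_0=(1,1)$, and $c_{n-1}=c_n$ holds only when $c_n=(1,1)$.
\end{definition}

Fix an admissible sequence. We will use the following property of it:
\begin{equation}\label{nested}
\text{if $n\ge1$ and $c_n\in\lambda$, then every non-empty partition covered by $\lambda$ in $\Y$ contains $c_{n-1}$.}
\end{equation}
This is clear if $c_{n-1}=(1,1)$. Otherwise $c_{n-1}<c_n$, so $c_{n-1}$ cannot be removed from $\lambda$.

\subsection{The construction}\label{construction}
We build a poset $P$ one rank at a time, starting from $P_0=\{\varnothing\}$ and $P_1=\{(1)\}$. Some of its elements are partitions and the others are new symbols. We call $y\in P_n$
\begin{itemize}
\item \emph{inner} if $y$ is a partition containing $c_n$,
\item \emph{boundary} if $y$ is a partition not containing $c_n$ and $y\cup\{c_n\}$ is a partition,
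\item \emph{outer} in all other cases.
\end{itemize}
Suppose that $n\ge1$ and that $P_0,\ldots,P_n$ form a partial $1$-differential poset with the following properties.
\begin{enumerate}
\item[(Y1)] For $1\le k\le n$, the partitions in $P_k$ are exactly the partitions of $k$ containing $c_{k-1}$.
\item[(Y2)] Every partition in the poset has the same lower covers as in $\Y$.
\item[(Y3)] Every inner element of rank less than $n$ has the same upper covers as in $\Y$.
\end{enumerate}
These hold for $n=1$. We take the following blocks in $P_n$.
\begin{enumerate}
\item[(a)] For each partition $\lambda$ of $n+1$ containing $c_n$, the set of partitions covered by $\lambda$ in $\Y$. We name this block $\lambda$.
\item[(b)] For each $w\in P_{n-1}$, the set $B(w)$ of those upper covers of $w$ that are not inner, provided this set is non-empty.
\item[(c)] For each outer $y\in P_n$, the set $\{y\}$.
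\end{enumerate}
The blocks of type (a) are subsets of $P_n$ by \eqref{nested} and (Y1). Each of them has at most one member that is not inner, namely $\lambda\setminus\{c_n\}$, and such a member is a boundary element.

\begin{lemma}\label{adjacent}
Let $y,y'\in P_n$ be distinct, with $y$ inner. If they have a common lower cover, then it is unique, $y'$ is a partition, and $y\cup y'$ is a block of type {\rm(a)} containing both. In particular, $y'$ is not outer.
\end{lemma}

\begin{proof}
Here $n\ge2$. A common lower cover $w$ is a partition by (Y2), and it is inner by \eqref{nested}. By (Y3), $y'$ is a partition covering $w$ in $\Y$. Thus $w=y\cap y'$, and $y\cup y'$ is a partition of $n+1$ that contains $c_n$.
\end{proof}

\begin{proposition}
The blocks {\rm(a), (b), (c)} satisfy {\rm(B1)} and {\rm(B2)}. The extended poset satisfies {\rm(Y1)--(Y3)} with $n+1$ in place of $n$.
\end{proposition}

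\begin{proof}
Let $y,y'\in P_n$ be distinct. Suppose first that $y$ is inner. Then $y$ lies only in blocks of type (a). The only such block that can contain $y'$ as well is $y\cup y'$, and if it does, then $y\cap y'$ is a common lower cover by (Y2). Together with Lemma \ref{adjacent}, this gives (B1). Suppose next that neither element is inner. Then no block of type (a) or (c) contains both, and $B(w)$ contains both exactly when $w$ is a common lower cover. This gives (B1) again.

An inner element $y$ lies in one block for each of its $d(y)+1$ upper covers in $\Y$, and in no others. Any other element $y$ lies in $d(y)$ blocks of type (b) and in exactly one more block. That block is $y\cup\{c_n\}$ if $y$ is boundary, and $\{y\}$ if $y$ is outer. This proves (B2) and (Y3). Properties (Y1) and (Y2) hold by construction.
\end{proof}

\subsection{Crowns}\label{crowns}
Suppose that $w\in P_{n-1}$ has exactly three upper covers $y,y',y''$, and that all three are outer. \emph{Placing a crown on $w$} means replacing the blocks
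\[
B(w)=\{y,y',y''\},\quad\{y\},\quad\{y'\},\quad\{y''\},
\]
the last three being those of type (c), by
\[
\{y,y'\},\quad\{y,y''\},\quad\{y',y''\}.
\]
This is the crown operation mentioned in the introduction. It does not change the number of blocks containing a given element or a given pair, and it does not involve blocks of type (a). So it preserves (B1), (B2) and (Y1)--(Y3). We may place crowns on several elements at once, provided that no two of them have a common upper cover.

\begin{definition}
A \emph{reflected Young poset} is a poset obtained from an admissible sequence by carrying out the construction of \S\ref{construction} for $n=1,2,\ldots$, with an arbitrary choice of crowns as in \S\ref{crowns} at each step.
\end{definition}

By the above, every reflected Young poset is $1$-differential.

\begin{remark}
The constant sequence gives $\Y$. If $c_n=(i,j)$ with $ij>n+1$, then every element of $P_n$ is outer, and the construction of \S\ref{construction} is Wagner's reflection. So the class contains every poset obtained from a truncation of $\Y$ by reflections and crowns, and in particular $Z(1)$.

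It contains other posets too. Take $c_0=\cdots=c_5=(1,1)$ and $c_6=(1,4)$, and place no crowns. There are $7$, $5$ and $4$ blocks of types (a), (b) and (c) in $P_6$. So $p_7=16$, whereas $\Y$ has $15$ elements of rank $7$. This rank does not arise from a reflection with crowns, since the three partitions covered by $(4,2,1)$ have no common lower cover.
\end{remark}

\section{The main theorem}

Throughout this section $P$ is a reflected Young poset, $\ell$ is a prime, and the up and down maps are taken over $\FF_\ell$. In the three lemmas below, $n\ge1$ and $v\in\FF_\ell P_n$ satisfies $U_nv=0$.

\begin{lemma}\label{outer}
If $U_k$ is injective for all $k<n$, then $v$ vanishes on every outer element.
\end{lemma}

\begin{proof}
Let $y$ be outer. If $\{y\}$ is a block, then $v(y)=0$. Otherwise $y$ is one of the three upper covers $y,y',y''$ of an element $w$ that carries a crown. Then
\[
v(y)+v(y')=v(y)+v(y'')=v(y')+v(y'')=0 ,
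\]
which gives $v(y)=0$ if $\ell$ is odd.

Let $\ell=2$, so that the three values are equal. Put $\omega=D_nv$. Then $\omega(w)=3v(y)=v(y)$, and we must show that $\omega(w)=0$. Note that $n\ge2$, as $d(w)=2$. From \eqref{weyl} and $U_nv=0$ we get $U_{n-1}\omega=v$. Applying $D_n$ gives $DU_{n-1}\,\omega=\omega$, and a second use of \eqref{weyl} gives $U_{n-2}D_{n-1}\omega=0$. Since $U_{n-2}$ is injective,
\begin{equation}\label{cycle}
D_{n-1}\omega=0 .
\end{equation}

Choose a lower cover $u$ of $w$, and let $w'\neq w$ be any other upper cover of $u$. By (D1), $w$ and $w'$ have a common upper cover, which is one of the outer elements $y,y',y''$. It follows that $w'$ carries no crown. It also follows, by Lemma \ref{adjacent}, that $w'$ has no inner upper cover. Hence the set of all upper covers of $w'$ is the block $B(w')$, and
\[
\omega(w')=\sum_{s\in B(w')}v(s)=0 .
\]
The coefficient of $u$ in $D_{n-1}\omega$ is therefore $\omega(w)$, which vanishes by \eqref{cycle}.
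\end{proof}

\begin{lemma}\label{boundary}
If $v$ vanishes on every outer element, then it vanishes on every boundary element.
\end{lemma}

\begin{proof}
Write $c_n=(i,j)$. If $c_n=(1,1)$, there are no boundary elements in $P_n$. So, after exchanging rows and columns if necessary, we may assume that $i\ge2$.

Suppose the lemma is false. Among the boundary elements $y$ with $v(y)\ne0$, choose one for which $y_{i-1}$ is least. Since $c_n$ can be added to $y$, we have $y_i=j-1<y_{i-1}$. Removing the last box of row $i-1$ therefore gives a partition $w$, and $y$ covers $w$ in $P$ by (Y2). As $y$ is not outer, $w$ carries no crown. So $B(w)$ is a block containing $y$.

Let $y'\ne y$ be another member of $B(w)$. If $y'$ is outer, then $v(y')=0$. Otherwise $y'$ is a boundary element, obtained from $w$ by adding a box outside row $i-1$. Then $y'_{i-1}=y_{i-1}-1$, and $v(y')=0$ by the choice of $y$. Thus the sum of $v$ over $B(w)$ is $v(y)\neq0$, which contradicts $U_nv=0$.
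\end{proof}

The last step is the usual leading term argument for Young's lattice; compare \cite[\S 6]{MR}.

\begin{lemma}\label{inner}
If $v$ is supported on inner elements, then $v=0$.
\end{lemma}

\begin{proof}
Suppose not, and choose $y$ in the support of $v$ with $y_1$ greatest. Let $\lambda$ be obtained by adding a box to the first row of $y$. Then $\lambda$ contains $c_n$, so it is a block of type (a). Every member of this block other than $y$ has first row of length $y_1+1$. The sum of $v$ over the block is thus $v(y)\ne0$, a contradiction.
\end{proof}

\begin{theorem}\label{main}
Let $P$ be a reflected Young poset. Then for every $n$, the cokernel of $U_n$ is free over $\ZZ$, and $DU_n+xI$ has a Smith normal form over $\ZZ[x]$.
\end{theorem}

\begin{proof}
Fix a prime $\ell$. The map $U_0$ is injective over $\FF_\ell$. If $U_0,\ldots,U_{n-1}$ are injective, then so is $U_n$, by Lemmas \ref{outer}, \ref{boundary} and \ref{inner}. Hence all up maps are injective modulo every prime, and so their cokernels over $\ZZ$ are free. The second claim follows from Proposition \ref{reduction}.
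\end{proof}

\begin{remark}
The first claim is Conjecture 2.4 of \cite{MR} for these posets. The proof depends on the fact that, whenever the lower covers of an element of rank at least $2$ have no common lower cover, that element is a partition. We do not know how to dispense with this.
\end{remark}

\section{Applications}

We give three consequences. The first produces examples for every $r\ge2$.

\begin{corollary}
Let $P$ be a reflected Young poset and $Q$ an arbitrary differential poset. Then Conjecture \ref{conj} holds for $P\times Q$.
\end{corollary}

\begin{proof}
By \cite[Proposition 4.5]{MR}, the up maps of a product have free cokernel if those of one factor do. Up maps are always injective over $\ZZ$ \cite[\S 4]{Stanley}. So by Theorem \ref{main}, those of $P\times Q$ are injective modulo every prime, and Proposition \ref{reduction} applies.
\end{proof}

Next, two consecutive ranks of a reflected Young poset determine all earlier ones.

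\begin{corollary}
Let $P$ be a reflected Young poset and $P'$ any $1$-differential poset. Every rank-preserving isomorphism $P_n\cup P_{n+1}\to P'_n\cup P'_{n+1}$ extends to an isomorphism between the first $n+2$ ranks of $P$ and of $P'$.
\end{corollary}

\begin{proof}
By descending induction, it suffices to extend the isomorphism to rank $n-1$. Identify $P_n$ with $P'_n$, and let $A$ and $A'$ be the matrices of $U_{n-1}$ in the two posets. By \eqref{weyl}, $AA^t=A'A'^t$. Both matrices have independent columns, so they have the same size and the same column space over $\mathbb{Q}$. Thus $A'=AO$ for a square rational matrix $O$, and $OO^t=I$. By Theorem \ref{main}, $A$ has an integral left inverse, so $O$ is integral. An integral orthogonal matrix is a signed permutation matrix. The columns of $A$ and $A'$ are non-zero and non-negative, so all the signs are positive. The permutation $O$ gives the required extension.
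\end{proof}

In particular, a $1$-differential poset that has departed from $\Y$ never again agrees with it on two consecutive ranks.

Finally, Stanley \cite[Problem 6]{Stanley} suggested that $\Y^r$ has the smallest ranks among $r$-differential posets. This is false for $r\ge3$ \cite{Dai}, but that construction does not apply to $r=1$. For each reflected Young poset, the inequality holds in all sufficiently large ranks, as a consequence of the following.

\begin{proposition}
Let $P$ be a reflected Young poset whose admissible sequence is not constant. Then
\[
\liminf_{n\to\infty}p_n^{1/n}\ \ge\ \frac{1+\sqrt{10}}{3}>1 .
\]
\end{proposition}

\begin{proof}
Write $c_n=(i_n,j_n)$. From some point on, $i_nj_n$ increases at every step, so $n-i_nj_n$ is bounded above. A partition containing $c_n$ consists of an $i_n\times j_n$ rectangle, a partition to its right, and a partition below it. Hence there is a constant $C$ such that, for every $n$, at most $C$ partitions of size at most $n+1$ contain $c_n$.

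It follows that $P_n$ has at most $C$ inner elements and at most $C$ boundary elements. For $n\ge2$, an element of $P_{n-1}$ has at least two upper covers. If these are all inner, the element is the intersection of two of them, and so it contains $c_n$. There are thus at least $p_{n-1}-C$ blocks of type (b). A crown removes one block and uses three outer elements, so
\[
p_{n+1}\ge(p_{n-1}-C)+\tfrac23\,(p_n-2C).
\]
Equivalently, $b_n=p_n-7C/2$ satisfies $b_{n+1}\ge\frac23b_n+b_{n-1}$. By \eqref{gaps}, $p_n\to\infty$, so $b_n$ is eventually positive. The claim follows, since $(1+\sqrt{10})/3$ is the positive root of $t^2=\frac23t+1$.
\end{proof}

\end{document}
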